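\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\langle}
\newcommand{\ar}{\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ncl}{ncl}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}[definition]
\newtheorem{theorem}{Theorem}
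\renewcommand{\thetheorem}{\Alph{theorem}}

\title{The Marker--Steinhorn Theorem\\ beyond o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification:} 03C64.}

\begin{abstract}
We prove the Marker--Steinhorn Theorem for the theory of any expansion of the real field by closed sets, and for any d-minimal theory of ordered fields: if the $1$-types over a model that are realized in an elementary extension are definable, then so are the $n$-types. We also show that, in an expansion of the real field by closed sets, either every set is externally definable, or every externally definable set has interior or is nowhere dense.
\end{abstract}

\section{Introduction}

\subsection{The main theorems}

An elementary extension $\NN$ of a linearly ordered structure $\MM$ is \emph{tame} if each of the sets $(-\infty,a)\cap M$, with $a\in N$, has a supremum in $M\cup\{\pm\infty\}$. For o-minimal $\MM$ this says that the $1$-types over $M$ realized in $\NN$ are definable, and the theorem of Marker and Steinhorn~\cite{MS94} concludes that the $n$-types are definable too. Over the reals it follows that externally definable sets are definable, and hence that so are Hausdorff and pointwise limits of definable families~\cite{vdD05}.

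Further proofs, in varying generality, are due to Pillay~\cite{Pi94}, Tressl~\cite{Tr04}, van den Dries~\cite{vdD05}, Chernikov and Simon~\cite{CS15} and Walsberg~\cite{Wa19}. And\'ujar Guerrero~\cite{AG23} repaired a gap in the original arguments for the general case. Less is known outside o-minimality. The passage from $1$-types to $n$-types fails in algebraically closed valued fields~\cite{CD16}. Fornasiero~\cite[Question 12.3]{Fo10} asked for a version for definably complete locally o-minimal fields. Fujita~\cite{Fu22} obtained a version for almost o-minimal groups, where bounded intervals are still o-minimal.

We show that over the real field the theorem needs no minimality assumption of any kind.

\begin{theorem}\label{thm:A}
Let $\MM$ be elementarily equivalent to an expansion of the real field by closed sets, or let $\MM$ be a d-minimal expansion of an ordered field. For an elementary extension $\NN$ of $\MM$ the following are equivalent.
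\begin{enumerate}[(1)]
\item For every $a\in N$, the type $\tp(a/M)$ is definable.
\item For every $N$-definable $X\subseteq N$, the set $X\cap M$ is definable in $\MM$.
\item For every $n$ and $a\in N^n$, the type $\tp(a/M)$ is definable.
\end{enumerate}
\end{theorem}

This answers Fornasiero's question (Corollary~\ref{cor:types}).

Call a structure \emph{noiseless} if its definable sets, in any number of variables, either have interior or are nowhere dense. Examples include the real field with a predicate for $2^{\Z}$~\cite{vdD85}, a logarithmic spiral~\cite{Mi05} or a suitable Cantor set~\cite{FKMS10}, and all NIP or NTP$_2$ expansions of $(\R,<,+)$ by closed sets~\cite{Wa22,AG26}. Theorem~\ref{thm:A} is trivial when $\Z$ is definable, because tuples can then be coded by elements. Its first case therefore reduces to noiseless structures, by the recent solution of Miller's conjecture.

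\begin{fact}[Hieronymi--Walsberg~\cite{HW26}]\label{fact:HW}
An expansion of the real field by closed sets either defines $\Z$ or is noiseless.
\end{fact}

The next two theorems do not depend on Fact~\ref{fact:HW}. Say that a definable set $Z\subseteq M^n$ is \emph{small} if $Z\subseteq K^n$ for some definable nowhere dense $K\subseteq M$.

\begin{theorem}\label{thm:B}
Let $\MM$ be elementarily equivalent to a noiseless expansion of $(\R,<,+)$ by closed sets, or let $\MM$ be a d-minimal expansion of an ordered field. Let $\NN$ be a tame elementary extension of $\MM$.
\begin{enumerate}[(i)]
\item For every $N$-definable $X\subseteq N^m$ there are a small set $Z\subseteq M^m$ and a family $\{R_c : c\in Z\}$, definable in $\MM$, such that
\[
X\cap M^m=\bigcup_{c\in X\cap Z}R_c .
\]
\item If $\tp(c/M)$ is definable for every small set $Z$ and every $c\in Z^{\NN}$, then every type over $M$ realized in $\NN$ is definable.
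\end{enumerate}
\end{theorem}

The proof applies also to o-minimal expansions of ordered groups. There small sets are finite, and (i) is the classical theorem. We do use the group operation, so we do not recover the o-minimal theorem in the full generality of~\cite{AG23}.

For a structure $\RR$ on the reals, let $\RR^{\#}$ be its expansion by all subsets of all small sets.

\begin{theorem}\label{thm:C}
Let $\RR$ be a noiseless expansion of $(\R,<,+)$ by closed sets.
\begin{enumerate}[(i)]
\item The sets definable in $\RR^{\#}$ are exactly the unions $\bigcup_{z\in P}Y_z$, where $\{Y_z : z\in Z\}$ is definable in $\RR$, $Z$ is small and $P\subseteq Z$ is arbitrary.
\item $\RR^{\#}$ is noiseless. If $\RR$ is d-minimal then so is $\RR^{\#}$.
\item Every set externally definable in $\RR$ or in $\RR^{\#}$ is definable in $\RR^{\#}$.
\end{enumerate}
\end{theorem}

Thus each such $\RR$ has a canonical noiseless expansion over which all types are definable. Parts (i) and (ii) are modelled on work of Friedman and Miller~\cite{FM01}, who treated expansions of o-minimal structures by a sparse subset of $\R$. Related preservation results for d-minimality were proved by Fujita~\cite{Fu25}, for expansions by connected components, and by And\'ujar Guerrero~\cite{AG26}, for expansions by externally definable sets under NIP. Theorem~\ref{thm:C} makes no combinatorial assumption.

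Section~\ref{sec:conv} sets up notation, and Section~\ref{sec:hyp} discusses the hypotheses and the strategy. In Section~\ref{sec:adm} we isolate three properties and verify them for the structures in Theorem~\ref{thm:B}. In Section~\ref{sec:proof} we derive the theorems from these properties, and we close with a question.

\subsection{Conventions}\label{sec:conv}

From now on $\MM=(M,<,+,\ldots)$ expands a divisible ordered abelian group, in which we fix an element $1>0$. We assume that $\MM$ is \emph{definably complete}, i.e.\ definable subsets of $M$ have suprema in $M\cup\{\pm\infty\}$. Unless we say otherwise, definability refers to $\MM$ and allows parameters. We write $X^{\NN}$ for the interpretation of a definable set $X$ in an elementary extension $\NN$. A subset of $M^m$ is \emph{externally definable} if it is the trace of a set definable in some elementary extension.

The structure $\MM$ is \emph{d-minimal} if, for every definable family of subsets of $M$, there is $n$ such that each member is the union of an open set and $n$ discrete sets. In an expansion \emph{by closed sets}, the new primitives are closed sets of arbitrary arities. Up to interdefinability this covers open sets and continuous functions.

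Tuples are written $\al x,y\ar$, and $X_x=\{y : \al x,y\ar\in X\}$. Closure and boundary are denoted by $\cl$ and $\bd$. Boxes are bounded. We regard $M^0$ as small. A \emph{segment} in $M^d$ is a set $\{s\}\times[r,r']$, with $s\in M^{d-1}$ and $r\le r'$ in $M$.

A \emph{gap} of a closed definable set $K\subseteq M$ is a maximal interval in $M\setminus K$. The \emph{centre} of a bounded gap is its midpoint. The centres of $(r,+\infty)$, $(-\infty,r)$ and $M$ are $r+1$, $r-1$ and $0$ respectively. Let $K^+$ be $K$ together with the centres of its gaps. This set is closed, and it is nowhere dense if $K$ is.

\subsection{The hypotheses}\label{sec:hyp}

Condition (1) in Theorem~\ref{thm:A} cannot be weakened to tameness.

\begin{example}\label{ex:Z}
If an expansion of the real field defines $\Z$, then it defines every Borel set. In particular the finite subsets of $\R^n$ form a definable family, and by compactness every subset of $\R^n$ is externally definable. So there are undefinable types over $(\R,<,+,\cdot,\Z)$, although all its elementary extensions are tame.
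\end{example}

Nor can the restriction to closed sets be removed.

\begin{example}
There is $G\subseteq\R^3$ such that (1) does not imply (3) for $\MM=(\R,<,+,\cdot,G)$.

Let $T_0$ be the theory of the real ordered field with a symbol for every semialgebraic function, viewed in a language with an extra ternary predicate $G$. A model complete theory eliminating $\exists^\infty$ has a model companion in any larger language~\cite{Wi75}. So $T_0$ has a model companion $T$, which eliminates quantifiers because $T_0$ is universal and has amalgamation. By a \emph{condition} we mean a formula $\theta(x)\wedge\bigwedge_i\pm G(f_i(x))$, with $\theta$ and the $f_i$ definable in the field. A model of $T_0$ satisfies $T$ exactly when it solves every condition over it that is solvable in an extension.

To obtain a model $\MM$ of $T$ on $\R$, go through the conditions over $\R$ in order type $2^{\aleph_0}$. At stage $\alpha$ we may suppose that $G$ has been decided exactly on $K^3$, where $K\subseteq\R$ is real closed, has size at most $|\alpha|+\aleph_0$, and contains the parameters of the current condition. Suppose that this condition has a solution $x$ in a real closed extension of $(K,G)$, of transcendence degree $r$ over $K$. Choose a semialgebraic set $C\ni x$ over $K$ of dimension $r$ on which $\theta$ holds, each equation $f_i=f_j$ holds everywhere or nowhere, and each $f_i$ is constant or has all fibres of dimension less than $r$. Take a real point $x'\in C$ of transcendence degree $r$ over $K$. For non-constant $f_i$ we have $f_i(x')\notin K^3$, so we can extend $G$ to make $x'$ a solution.

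Now let $S\subseteq\R$ be undefinable in $\MM$. Let $N_0$ be a real closed field with transcendence basis $a_1,a_2$ over $\R$, and add to $G$ the triples $\al a_1,a_2,s\ar$ for $s\in S$. Extend $N_0$ to $\NN\models T$ by a continuous chain $(N_\alpha)$ in which each step solves one condition and adds only finitely many triples to $G$. Then $\MM\preceq\NN$, and $\tp(a_1,a_2/\R)$ is not definable.

Let $c\in N\setminus\R$, and let $F$ be the real closure of $\R(c)$. If $c\in N_0$ then $G^{\NN}\cap F^3\subseteq\R^3$. If $c\in N_{\alpha+1}\setminus N_\alpha$ then $F\cap N_\alpha=\R$. In both cases $G^{\NN}\cap F^3$ has only finitely many elements outside $\R^3$. For semialgebraic $f$ and real $b$, the formula $G(f(c,b))$ holds if and only if $f(c,b)$ is one of these elements or equals a real triple in $G$. This is a definable condition on $b$, since the type of $c$ in the field language is definable. By quantifier elimination $\tp(c/\R)$ is definable.
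\end{example}

The o-minimal proofs in \cite{MS94,AG23} use cell decomposition to reduce the theorem to comparing one element of $N$ with the values of a definable family of functions. In our setting a definable set can consist of uncountably many graphs, which need not be individually definable, so we argue differently. First, by counting dimensions in a high Cartesian power, we show that the boundary of an externally definable set lies in a definable nowhere dense set (Lemma~\ref{lem:st}). Second, we move each point along a segment avoiding that set until it reaches a definable set of lower dimension, and repeat. The paths along which points move need not be definable. However, it suffices to record which members of the given family fail to separate the two ends of a path, and this information is definable.

\section{Admissible structures}\label{sec:adm}

\subsection{Dimension}

Consider the following properties of $\MM$. Both are preserved by elementary equivalence.
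\begin{enumerate}
\item[(A1)] $\MM$ is noiseless, and a definable $X\subseteq M^{n+m}$ has interior if and only if $\{x\in M^n : X_x \text{ has interior}\}$ has interior.
\item[(A2)] If $\{X_z : z\in Z\}$ is a definable family of nowhere dense subsets of $M$ and $Z$ is small, then $\bigcup_{z\in Z}X_z$ is nowhere dense.
\end{enumerate}

Suppose that they hold, and let $\UU$ be a sufficiently saturated elementary extension of $\MM$. For $A\subseteq U$, let $\ncl(A)$ be the union of the nowhere dense subsets of $U$ definable over $M\cup A$. (For d-minimal fields this operator is studied in~\cite{Fo21}.) It is a finitary closure operator, idempotence being (A2). By (A1) and induction on $n$, a tuple $b\in U^n$ satisfies $b_i\notin\ncl(A\cup\{b_1,\ldots,b_{i-1}\})$ for all $i$ if and only if it lies in no nowhere dense subset of $U^n$ definable over $M\cup A$. The latter condition is invariant under permutations of $b$, so $\ncl$ is a pregeometry. For definable $X$, let $\dim X$ be the largest rank of a tuple in $X^{\UU}$, with $\dim\emptyset=-\infty$.

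We say that a definable $W\subseteq M^{d+e}$, where $e\ge 0$, is \emph{small over $M^d$} if $W_x$ is small for every $x\in M^d$. In that case $\pi$ denotes the projection to $M^d$.

\begin{lemma}\label{lem:dim}
Assume (A1) and (A2).
\begin{enumerate}[(i)]
\item A definable $X\subseteq M^n$ is nowhere dense if and only if $\dim X<n$, and small if and only if $\dim X\le 0$.
\item If $W$ is small over $M^d$ then $\dim W=\dim\pi(W)$.
\item A definable set of dimension $d$ is a finite union of definable sets each of which, after a permutation of coordinates, is small over $M^d$.
\item If $\{B_t : t\in T\}$ is a definable family of nowhere dense subsets of $M^d$ and $\dim T\le k$, then $\bigcup_{t\in T}(B_t)^{k+1}$ is nowhere dense in $M^{d(k+1)}$. In particular $\bigcup_{t\in T}B_t$ is nowhere dense if $T$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by compactness from the description of independent tuples above. For (ii), note that $b$ and $\pi(b)$ have the same rank for every $b\in W^{\UU}$.

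For (iii), a point of the set in $\UU$ can be permuted into the form $\al x,y\ar$, with $x\in U^d$ and all coordinates of $y$ in $\ncl(x)$. Smallness of a fibre is a definable condition, so $\al x,y\ar\in W^{\UU}$ for some definable $W$ that is small over $M^d$. Now apply compactness.

For (iv), if $t\in T^{\UU}$ and $b_0,\ldots,b_k\in B^{\UU}_t$, then each $b_i$ has rank at most $d-1$ over $t$. So $\al b_0,\ldots,b_k\ar$ has rank at most $k+(k+1)(d-1)<d(k+1)$.
\end{proof}

The third property replaces cell decomposition. Let $W\subseteq M^{d+e}$ be small over $M^d$, with $d\ge1$. Let $\{X_t : t\in M^k\}$ and $\{B_t : t\in M^k\}$ be definable families of subsets of $M^{d+e}$ and $M^d$ respectively. A segment $\sigma\subseteq M^d$ \emph{links} two points $b,c\in W$ if $\pi(b),\pi(c)\in\sigma$ and
\[
\text{for all } t\in M^k,\qquad B_t\cap\sigma=\emptyset\ \Longrightarrow\ (b\in X_t\Leftrightarrow c\in X_t).
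\]
Given a definable $F\subseteq M^d$, write $b\sim_F c$ if $b=c$ or some segment disjoint from $F$ links $b$ and $c$. The union of two intersecting segments is a segment, so $\sim_F$ is a definable equivalence relation on $W$.

\begin{enumerate}
\item[(A3)] For all $W$ and $\{X_t\}$ as above, there is a definable family $\{B_t\}$ of nowhere dense subsets of $M^d$ with the following property. For every definable closed nowhere dense $F\subseteq M^d$, some definable $W'\subseteq W$ with $\pi(W')$ nowhere dense meets every class of $\sim_F$.
\end{enumerate}

\begin{definition}
We call $\MM$ \emph{admissible} if it satisfies (A1), (A2) and (A3).
\end{definition}

\subsection{D-minimal fields}

We use two known results. The first is due to Miller~\cite{Mi06} and the second to Fornasiero~\cite{Fo21}; see also \cite[Section 2]{Fu24}. Both also hold in o-minimal expansions of ordered groups.

\begin{fact}\label{fact:dmin}
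Let $\MM$ be a d-minimal expansion of an ordered field.
\begin{enumerate}[(i)]
\item For every definable family $\{X_t\}$ of non-empty sets there is a definable map $f$ such that $f(t)\in X_t$, and $f(t)=f(t')$ whenever $X_t=X_{t'}$.
\item Every definable map on a non-empty open subset of $M^n$ is continuous on some open box.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:dmin}
Every d-minimal expansion of an ordered field is admissible.
\end{proposition}
\begin{proof}
Applying Fact~\ref{fact:dmin}(ii) to characteristic functions shows that $\MM$ is noiseless. If $X_x$ has interior for all $x$ in an open box, choose definably an open box inside each $X_x$. Its corners vary continuously on a smaller box, so $X$ has interior. The converse is clear, and (A1) follows.

If the union in (A2) contains an interval, choose $z(r)\in Z$ definably with $r\in X_{z(r)}$. The map $z$ is continuous on a subinterval. It is constant there by definable completeness, since its coordinates take values in a nowhere dense set. Then some $X_z$ has interior, a contradiction.

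We turn to (A3). Let $K_x$ be the set of coordinates of points of $W_x$. For some $n$, every $K_x$ is a union of $n$ discrete sets, and so is exhausted by removing isolated points $n$ times. Taking products of the resulting layers, we partition $W$ into definable sets $W^1,\ldots,W^l$ with discrete fibres over $M^d$. Let $B^i_t$ be the image under $\pi$ of the boundary of $X_t\cap W^i$ relative to $W^i$, and let $B_t=\bigcup_i B_t^i$.

Suppose that some $B^i_t$ contains an open box $V$. For $x\in V$, choose definably a point $\al x,f(x)\ar$ of that relative boundary, and $\varepsilon(x)>0$ such that $f(x)$ is the only point of $W^i_x$ at distance less than $\varepsilon(x)$ from $f(x)$. After shrinking $V$, the maps $f$ and $\varepsilon$ are continuous, and the graph of $f$ is contained in $X_t$ or disjoint from it. This graph is open in $W^i$, so it contains no relative boundary point, a contradiction. Hence every $B_t$ is nowhere dense.

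Given $F$, let $W'$ be a definable set of representatives for $\sim_F$, provided by Fact~\ref{fact:dmin}(i). If $\pi(W')$ has interior, then there are $i$, an open box $V$ disjoint from $F$, and a continuous definable map $f$ on $V$ with graph contained in $W'\cap W^i$. Let $\sigma\subseteq V$ be a segment with more than one point. If $B_t\cap\sigma=\emptyset$, then $\{x\in\sigma : \al x,f(x)\ar\in X_t\}$ is clopen in $\sigma$, so it is empty or equal to $\sigma$. Thus $\sigma$ links distinct points of $W'$, a contradiction.
\end{proof}

\subsection{Expansions by closed sets}\label{sec:closed}

In this subsection we work in a noiseless expansion $\RR$ of $(\R,<,+)$ by closed sets. Boundaries of definable sets are nowhere dense. By the Baire category theorem, so are definable meagre sets. The Kuratowski--Ulam theorem now gives (A1).

Lemmas~\ref{lem:walls} and~\ref{lem:leaves} and Proposition~\ref{prop:leaves} are one-parameter counterparts of the lamination results of Hieronymi and Walsberg~\cite[Sections 4--6]{HW26}, who also measure gaps against a fixed definable set and pass to fibre products. We give full proofs, because we need uniformity in parameters and do not assume multiplication.

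A definable $Y\subseteq\R^{1+n}$ is \emph{continuous} at $x\in\R$ if
\begin{itemize}
\item each closed box disjoint from $\cl(Y_x)$ is disjoint from $Y_{x'}$ for all $x'$ near $x$, and
\item each open box that meets $Y_x$ meets $Y_{x'}$ for all $x'$ near $x$.
\end{itemize}
This holds whenever $x$ avoids the boundaries of the sets $\{x' : Y_{x'}\cap Q\ne\emptyset\}$, for $Q$ a rational open box. Hence the closure $D(Y)$ of the set of points of discontinuity of $Y$ is nowhere dense.

Call a definable $K\subseteq\R^2$ \emph{thin} if each fibre $K_x$ is closed and nowhere dense. A continuous function on an interval $I$ is a \emph{leaf} of $K$ over $I$ if its graph lies in $K$, and a \emph{wall} if its graph is disjoint from $K$. Leaves and walls are not required to be definable. An assignment $K\mapsto B(K)$ is \emph{uniform} if $B(K)$ is defined from $K$ by a single formula with parameters in $\R$. A uniform assignment takes definable families to definable families.

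\begin{lemma}\label{lem:walls}
To each thin $K$ one can uniformly assign a closed nowhere dense set $B(K)\supseteq D(K)$ such that, if $I$ is a compact interval disjoint from $B(K)$, then every point of $(I\times\R)\setminus K$ lies on a wall over $I$.
\end{lemma}
\begin{proof}
Using closures, translations, reflections and finite unions, fix a definable closed nowhere dense $E\subseteq\R$, independent of $K$, with these two properties.
\begin{enumerate}[(a)]
\item If some definable nowhere dense subset of $\R$ is unbounded, then $E$ is unbounded above and below.
\item If some definable closed nowhere dense subset of $\R$ is not discrete, then $0\in\cl(E\cap(0,+\infty))$.
\end{enumerate}
We regard $\pm\infty$ as isolated points of $\R\cup\{\pm\infty\}$. A function $g$ into this space is \emph{steady} at $x$ if it is continuous at $x$ and $x\notin\bd(g^{-1}(E))$. A definable $g$ is steady outside a meagre set, namely the union of the boundaries of $g^{-1}(E)$, of $g^{-1}(+\infty)$ and $g^{-1}(-\infty)$, and of the sets $\{g<q\}$ for $q$ rational.

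For $q\in\R$ put
\[
u_q(x)=\sup\big(K_x\cap(-\infty,q]\big),\qquad v_q(x)=\inf\big(K_x\cap[q,+\infty)\big).
\]
Let $S$ be the set of $x\notin D(K)$ such that, for some $q\notin K_x$, one of $u_q$, $v_q$ and $v_q-u_q$ is not steady at $x$. Since $K$ is continuous at such an $x$, replacing $q$ by a rational in the same gap of $K_x$ does not change these functions near $x$. So $S$ is meagre, and hence nowhere dense. Define
\[
K^*=\{\al x,y,y'\ar : y,y'\in K_x,\ y<y'\},\qquad B(K)=D(K)\cup D(K^*)\cup\cl(S).
\]

Let $I$ be a compact interval disjoint from $B(K)$. A \emph{band} over a subinterval $J\subseteq I$ is a pair of continuous functions $u,v:J\to\R\cup\{\pm\infty\}$ such that $(u(x),v(x))$ is a gap of $K_x$ for every $x\in J$. If $u(x)<q<v(x)$, then the band agrees with $u_q,v_q$ near $x$. Conversely, if $x\in I$ and $q\notin K_x$, then $u_q,v_q$ is a band over a neighbourhood of $x$ in $I$. Consequently two bands that agree at one point agree on their common domain. Each gap of each fibre therefore extends to a maximal band $u,v$, whose domain $J$ is open in $I$.

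We show that $J=I$. Otherwise $J$ has an endpoint $x^*\in I\setminus J$. By steadiness, each of $u$, $v$ and $v-u$ is constant or takes all its values in one gap of $E$.

Each of $u$ and $v$ is bounded unless it is constantly infinite. This is clear if the gaps of $E$ are bounded. If they are not, then every $K_x$ is bounded by (a). For $x\in I$ and $q>\sup K_x$ we then have $v_q=+\infty$ near $x$, and similarly from below. So $K\cap(I\times\R)$ is bounded, by compactness of $I$.

Hence there is a sequence $x_i\to x^*$ in $J$ along which $u$ and $v$ converge, say to $u^*\le v^*$. Suppose that $u^*=v^*$. This value is finite, and $v-u$ is not bounded away from $0$, so $0\notin\cl(E\cap(0,+\infty))$. By (b) the set $K_{x^*}$ is discrete, and so $K^*_{x^*}$ is closed. Continuity of $K^*$ gives $\al u^*,v^*\ar\in K^*_{x^*}$, which is absurd. So we may pick $q$ with $u^*<q<v^*$. An interval around $q$ misses $K_{x_i}$ for all large $i$, whence $q\notin K_{x^*}$. The band $u_q,v_q$ around $x^*$ agrees with $u,v$ at $x_i$ for large $i$. This contradicts maximality.

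Thus $J=I$. Every point between $u$ and $v$ lies on a wall of one of the forms $u+\lambda(v-u)$, $u+\lambda$, $v-\lambda$ or $\lambda$, with $\lambda$ constant, according to which of $u$ and $v$ are finite.
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $K$ be thin, and let $I$ be a compact interval disjoint from $B(K)$.
\begin{enumerate}[(i)]
\item Every point of $K\cap(I\times\R)$ lies on a leaf over $I$.
\item Let $X\subseteq\R^n$ be closed and definable, and let $Y=\{\al x,y\ar : y\in X\cap (K_x)^n\}$. If $I\cap D(Y)=\emptyset$ and $f$ is an $n$-tuple of leaves over $I$, then $f(I)$ is contained in $X$ or disjoint from $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be as in (ii), with $I\cap D(Y)=\emptyset$, and let $g_j,h_j$ be walls over $I$. Then
\begin{equation}\label{eq:clopen}
\Big\{x\in I : Y_x\cap\prod_{j\le n}(g_j(x),h_j(x))\ne\emptyset\Big\}\quad\text{is either $\emptyset$ or $I$.}
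\end{equation}
Indeed, this set is open in $I$ by continuity of $Y$. It is unchanged if the open intervals are replaced by closed ones. Since $Y\cap(I\times\R^n)$ is closed, again by continuity, it is therefore the projection of a compact set. Note that \eqref{eq:clopen} applies in particular to $Y=K$.

(i) Let $\al x_0,y_0\ar\in K$ with $x_0\in I$. Divide the walls over $I$ into the set $\mathcal G$ of those passing below this point and the set $\mathcal H$ of those passing above it. Both are non-empty by Lemma~\ref{lem:walls}, and both are closed under finite maxima and minima. Let $C$ be the compact set of all $\al x,y\ar\in K\cap(I\times\R)$ such that $g(x)\le y\le h(x)$ for all $g\in\mathcal G$ and $h\in\mathcal H$. By \eqref{eq:clopen} and compactness, $C_x\neq\emptyset$ for every $x\in I$. If $C_x$ had two points, Lemma~\ref{lem:walls} would give a wall passing between them, and this wall could belong to neither $\mathcal G$ nor $\mathcal H$. So $C$ is the graph of a function, which is continuous because $C$ is compact. It passes through $\al x_0,y_0\ar$.

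(ii) Suppose that $f(x_0)\notin X$. Choose an open box around $f(x_0)$ that misses $X$ and whose sides have endpoints outside $K_{x_0}$. Extend these endpoints to walls $g_j,h_j$. A leaf cannot cross a wall, so $g_j<f_j<h_j$ on $I$. By \eqref{eq:clopen}, $f(x)\notin X$ for every $x\in I$.
\end{proof}

\begin{proposition}\label{prop:leaves}
Let $X\subseteq\R^n$ be definable. To each thin $K$ one can uniformly assign a closed nowhere dense $B_X(K)\subseteq\R$ such that, for every compact interval $I$ disjoint from $B_X(K)$ and every $n$-tuple $f$ of leaves of $K$ over $I$, the set $f(I)$ is contained in $X$ or disjoint from $X$.
\end{proposition}
\begin{proof}
Call $X$ \emph{good} if it has this property. Closed sets are good by Lemma~\ref{lem:leaves}(ii). Good sets are closed under Boolean operations and permutations of coordinates. Since atomic formulas define open or closed sets, it remains to treat projections.

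\begin{claim}\label{claim:bd}
If $X\subseteq\R^{n+1}$ is good and $L\subseteq\R$ is definable, closed and nowhere dense, then $\bigcup_{y\in L^n}\bd(X_y)$ is nowhere dense.
\end{claim}
\begin{proof}
Let $K$ be the thin set with fibres $K_x=L\cup\{x\}$. For each $y\in L^n$, the map $x\mapsto\al y,x\ar$ is a tuple of leaves of $K$. Hence $\bd(X_y)\subseteq B_X(K)$.
\end{proof}

Let $X\subseteq\R^{n+1}$ be good, and let $X'$ be its projection to $\R^n$. Given a thin $K$, define $K'$ by
\[
K'_x=\Big(K_x\cup\cl\bigcup_{y\in(K_x)^n}\bd(X_y)\Big)^+ .
\]
By Claim~\ref{claim:bd}, $K'$ is thin. If $y\in (K_x)^n\cap X'$, then $X_y$ meets $K'_x$, since it either meets the set in parentheses or contains one of its gaps.

Put $B_{X'}(K)=B(K')\cup B_X(K')$. Let $I$ be a compact interval disjoint from this set, and let $f$ be a tuple of leaves of $K$, and thus of $K'$, over $I$. Suppose that $f(x_0)\in X'$. By Lemma~\ref{lem:leaves}(i) there is a leaf $g$ of $K'$ over $I$ with $\al f(x_0),g(x_0)\ar\in X$. Then $\al f(x),g(x)\ar\in X$ for all $x\in I$, and so $f(I)\subseteq X'$.
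\end{proof}

\begin{proposition}\label{prop:closed}
Every structure $\MM$ elementarily equivalent to $\RR$ is admissible.
\end{proposition}
\begin{proof}
We have seen that $\RR$ satisfies (A1). It satisfies (A2) by Proposition~\ref{prop:leaves} and Claim~\ref{claim:bd}, because a nowhere dense set lies in its boundary. Both properties pass to $\MM$.

For (A3) we first work in $\RR$. Let $\widetilde W$ and $\widetilde X$ be $0$-definable, let $p$ be a parameter such that $W=\widetilde W_p$ is small over $\R^d$, and let $X_t=\widetilde X_{\al p,t\ar}$. For $s\in\R^{d-1}$ and $t\in\R^k$ we define thin sets $K^s$ and $L^{s,t}$. The fibre $K^s_r$ is the closure of the set of coordinates of points of $W_{\al s,r\ar}$. The fibre $L^{s,t}_r$ consists of $K^s_r$, the point $r$, and the coordinates of $p$, $s$ and $t$. Define $B_t\subseteq\R^d$ by
\[
(B_t)_s=B(K^s)\cup B_{\widetilde W}(L^{s,t})\cup B_{\widetilde X}(L^{s,t}).
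\]
Writing $B_0$ for the member of this family indexed by $0\in\R^k$, we claim the following.
\begin{enumerate}
\item[$(\dagger)$] Each $B_t$ is nowhere dense. If $\sigma$ is a segment disjoint from $B_0$, $b\in W$, $\pi(b)\in\sigma$ and $x\in\sigma$, then $\sigma$ links $b$ to some $c\in W$ with $\pi(c)=x$.
\end{enumerate}
The first assertion follows from (A1). For the second, write $\sigma=\{s\}\times I$, $b=\al s,r_0,y\ar$ and $x=\al s,r_1\ar$. By Lemma~\ref{lem:leaves}(i) there is a tuple $f$ of leaves of $K^s$ over $I$ with $f(r_0)=y$. Let $c=\al s,r_1,f(r_1)\ar$. For every $t$, the map $r\mapsto\al p,t,s,r,f(r)\ar$ is a tuple of leaves of $L^{s,t}$. Proposition~\ref{prop:leaves} for $\widetilde W$, with $t=0$, gives $c\in W$. The same proposition for $\widetilde X$ gives $b\in X_t\Leftrightarrow c\in X_t$ whenever $B_t\cap\sigma=\emptyset$. This proves $(\dagger)$.

The family $\{B_t\}$ is defined by one formula from $p$ and finitely many further parameters that do not depend on $p$. Moreover $(\dagger)$ is first order. Quantifying existentially over the further parameters, we conclude that in $\MM$ too every $W$ and $\{X_t\}$ admit a definable family $\{B_t\}$ satisfying $(\dagger)$.

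Now let $F\subseteq M^d$ be definable, closed and nowhere dense. Define $F'$ by $F'_s=((F\cup\cl B_0)_s)^+$ for $s\in M^{d-1}$. It is nowhere dense by (A1). Let $W'=W\cap\pi^{-1}(F')$. Given $b\in W\setminus W'$, write $\pi(b)=\al s,r_0\ar$, and let $r_1$ be the centre of the gap of $(F\cup\cl B_0)_s$ containing $r_0$. The segment between $\al s,r_0\ar$ and $\al s,r_1\ar$ avoids $F\cup B_0$. By $(\dagger)$ it links $b$ to a point of $W'$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Standard parts}

Let $\NN$ be an elementary extension of $\MM$. For $X\subseteq N^d$, let $\st(X)$ be the set of $x\in M^d$ such that $Q^{\NN}$ meets $X$ for every open box $Q\subseteq M^d$ containing $x$. For tame extensions of o-minimal fields, the next lemma is contained in work of van den Dries~\cite{vdD97}, where $\st(X)$ is known beforehand to be definable. Here it need not be.

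\begin{lemma}\label{lem:st}
Assume (A1) and (A2). Let $\{B_t : t\in M^k\}$ be a definable family of nowhere dense subsets of $M^d$, and let $a\in N^k$. Then $\st(B^{\NN}_a)$ is contained in a definable closed nowhere dense set.
\end{lemma}
\begin{proof}
Let $Y=\st(B_a^{\NN})$ and $V=\bigcup_t(B_t)^{k+1}$. By Lemma~\ref{lem:dim}(iv), $V$ is nowhere dense. If an open box $Q$ contains a point of $Y^{k+1}$, then $Q^{\NN}$ meets $(B_a^{\NN})^{k+1}\subseteq V^{\NN}$, and so $Q$ meets $V$. Thus $Y^{k+1}\subseteq\cl(V)$.

Let $j\ge1$ be least such that $Y^j$ lies in a definable closed nowhere dense set $F\subseteq M^{dj}$. Suppose that $j>1$. By (A1), the set of $x\in M^{d(j-1)}$ such that $F_x$ has interior is nowhere dense. By minimality of $j$, some $x\in Y^{j-1}$ lies outside this set. Then $F_x$ is a definable closed nowhere dense set containing $Y$, contradicting $j>1$.
\end{proof}

\subsection{The proof}

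The following is Theorem~\ref{thm:B}(i) with an additional parameter $z$ ranging over a small set. The remaining statements will follow from this extra uniformity.

\begin{proposition}\label{prop:main}
Let $\MM$ be admissible, and let $\NN$ be a tame elementary extension (possibly $\MM$ itself). Let $\{X_{y,z} : y\in M^k,\ z\in M^l\}$ be a definable family of subsets of $M^m$, where $k,l\ge0$. Let $a\in N^k$, and let $Z\subseteq M^l$ be small. For $b,c\in M^m$, write $b\approx c$ if
\[
b\in X^{\NN}_{a,z}\ \Leftrightarrow\ c\in X^{\NN}_{a,z}\qquad\text{for all } z\in Z^{\NN}.
\]
Then there are a small set $Z'\subseteq M^m$ and a definable family $\{R_c : c\in Z'\}$ covering $M^m$ such that $b\approx c$ whenever $b\in R_c$.
\end{proposition}
\begin{proof}
We show, by induction on $d=\dim W$, that every definable $W\subseteq M^m$ is covered by a family of this kind. The sets $W$ for which this holds are closed under finite unions. If $d\le0$, take $Z'=W$ and $R_c=\{c\}$.

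Let $d\ge1$. By Lemma~\ref{lem:dim}(iii) we may assume that $W$ is small over $M^d$. Let $\{B_{y,z}\}$ be given by (A3) for $W$ and $\{X_{y,z}\}$. By Lemma~\ref{lem:dim}(iv), each of the sets
\[
C_y=\bigcup_{z\in Z}B_{y,z}
\]
is nowhere dense. By Lemma~\ref{lem:st} there is a definable closed nowhere dense $F\subseteq M^d$ containing $\st(C^{\NN}_a)$.

\begin{claim}\label{claim:link}
If $b,c\in W$ and $b\sim_F c$, then $b\approx c$.
\end{claim}
\begin{proof}
We may assume that $b$ and $c$ are linked by a segment $\sigma=\{s\}\times[r_0,r_1]$ of $M^d$ disjoint from $F$. Suppose that $\al s,r\ar\in\sigma^{\NN}\cap C_a^{\NN}$. By tameness, $(-\infty,r)\cap M$ has a supremum $r^*\in[r_0,r_1]$. Then $|r-r^*|<\varepsilon$ for every positive $\varepsilon\in M$. So $\al s,r^*\ar\in\sigma\cap\st(C_a^{\NN})\subseteq\sigma\cap F$, a contradiction.

Hence $\sigma^{\NN}\cap B^{\NN}_{a,z}=\emptyset$ for every $z\in Z^{\NN}$. That $\sigma$ links $b$ and $c$ is a first-order statement with parameters in $M$, so it holds in $\NN$. Applying it to the indices $\al a,z\ar$ gives $b\approx c$.
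\end{proof}

By (A3) and Lemma~\ref{lem:dim}(i),(ii), there is a definable $W'\subseteq W$ with $\dim W'<d$ that meets every class of $\sim_F$. By induction, $W'$ is covered by a suitable family $\{R'_c : c\in Z'\}$. Put
\[
R_c=\{b\in W : b\sim_F b' \text{ for some } b'\in R'_c\cap W'\}.
\]
These sets form a definable family covering $W$. If $b\in R_c$, as witnessed by $b'$, then $b\approx b'\approx c$ by Claim~\ref{claim:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:dmin} and~\ref{prop:closed}, $\MM$ is admissible. Part (i) is the case $l=0$ of Proposition~\ref{prop:main}.

For (ii), let $\varphi(u,v)$ be a formula and let $a\in N^{|u|}$. By (i) it suffices to show that $\{z\in Z : \NN\models\varphi(a,z)\}$ is definable for each small $Z\subseteq M^{|v|}$. We exchange the roles of the variables, and apply Proposition~\ref{prop:main} to the trivial extension of $\MM$, with $k=0$ and the family $\{\varphi(M^{|u|},z)\}_z$. This gives a small $Z'\subseteq M^{|u|}$ such that
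\[
\MM\models\forall u\ \exists u'\in Z'\ \forall v\in Z\ \big(\varphi(u,v)\leftrightarrow\varphi(u',v)\big).
\]
The same sentence holds in $\NN$. We may therefore replace $a$ by a point of $(Z')^{\NN}$, whose type over $M$ is definable by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (1) and (2). For the converses, suppose that $Z$ is a definable set with a definable injection $j:Z\to M$. Then (1) implies that $\tp(c/M)$ is definable for each $c\in Z^{\NN}$, since $c$ is definable over $M\cup\{j(c)\}$. Likewise (2), applied to $j(X\cap Z^{\NN})$, implies that $X\cap Z$ is definable for each $N$-definable $X$.

Suppose that $\MM$ is elementarily equivalent to an expansion of the real field defining $\Z$. There is a Borel injection $\R^n\to\R$ for each $n$, so $\MM$ defines an injection $M^n\to M$. We conclude by taking $Z=M^n$ above.

In the remaining cases, $\MM$ is as in Theorem~\ref{thm:B}, by Fact~\ref{fact:HW}. Each of (1) and (2) makes the sets $(-\infty,a)\cap M$ definable, so $\NN$ is tame by definable completeness. By the first paragraph and Theorem~\ref{thm:B}, it is enough to show that every small set injects definably into $M$.

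Let $K\subseteq M$ be definable and nowhere dense. By (A2), the quotients $(x-x')/(y'-y)$, with $x,x',y,y'\in K$ and $y\ne y'$, form a nowhere dense set. For $\lambda$ outside this set, the map $\al x,y\ar\mapsto x+\lambda y$ is injective on $K^2$, and its image $K'$ is nowhere dense by (A2). So for $n\ge2$ the set $K^n$ injects definably into $(K\cup K')^{n-1}$, and we finish by induction on $n$.
\end{proof}

Recall that $\MM$ is \emph{locally o-minimal} if each definable subset of $M$ is, near any given point, a finite union of points and intervals.

\begin{corollary}\label{cor:types}
Let $\MM$ be a definably complete expansion of an ordered field, and let $p\in S_n(M)$.
\begin{enumerate}[(i)]
\item If $\MM$ is d-minimal, then $p$ is definable if and only if its image under every definable map $M^n\to M$ is definable.
\item If $\MM$ is locally o-minimal, then $p$ is definable if and only if it is realized in a tame elementary extension.
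\end{enumerate}
\end{corollary}
\begin{proof}
Let $a$ realize $p$. By Fact~\ref{fact:dmin}(i), the definable closure of $M$ and $a$ is an elementary extension $\MM(a)$ of $\MM$. The $1$-types it realizes are the images of $p$ under definable maps, so (i) follows from Theorem~\ref{thm:A}.

A locally o-minimal $\MM$ is d-minimal, since the points of a definable subset of $M$ outside its interior form a discrete set. If $p$ is definable then $\MM(a)$ is tame, by definable completeness. Conversely, each cut $r^{\pm}$ with $r\in M$ determines a complete definable type, by local o-minimality. So do the cuts $\pm\infty$, using the map $x\mapsto1/x$. Hence every tame extension satisfies condition (1) of Theorem~\ref{thm:A}.
\end{proof}

\subsection{Externally definable sets of reals}

We now use that every elementary extension of a structure on $(\R,<)$ is tame.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
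(i) Let $\mathcal C$ be the class of unions described in the statement. Its members are definable in $\RR^{\#}$. It contains all $\RR$-definable sets and all subsets of small sets. It is closed under projections, products with $\R$ and permutations of coordinates. It is closed under finite intersections, because a product of small sets is small.

It remains to treat complements. Let $X=\bigcup_{z\in P}Y_z\subseteq\R^m$, with $P\subseteq Z$. Apply Proposition~\ref{prop:main} to the trivial extension of $\RR$ and the family $\{Y_z\}$, extended by empty sets outside $Z$. Each of the resulting sets $R_c$ is contained in $X$ or disjoint from it, and together they cover $\R^m$. So the complement of $X$ is in $\mathcal C$.

(ii) Let $X=\bigcup_{z\in P}Y_z$. An open box that misses every $\bd(Y_z)$ is contained in $X$ or disjoint from it. Hence
\[
\bd(X)\subseteq\cl\bigcup_{z\in Z}\bd(Y_z).
\]
The right-hand side is definable in $\RR$, and it is nowhere dense by Lemma~\ref{lem:dim}(iv). So $\RR^{\#}$ is noiseless.

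Applied fibrewise, the same inclusion shows that the boundaries of the members of an $\RR^{\#}$-definable family of subsets of $\R$ lie in the members of an $\RR$-definable family of nowhere dense sets. If $\RR$ is d-minimal, these boundaries are therefore unions of a bounded number of discrete sets, and $\RR^{\#}$ is d-minimal.

(iii) For $\RR$ this is Theorem~\ref{thm:B}(i). Let $\NN^*$ be an elementary extension of $\RR^{\#}$, and let $\NN$ be its reduct to the language of $\RR$. Let $X=\bigcup_{z\in P}Y_z\subseteq\R^{k+m}$, with $P\subseteq Z$, and let $a\in N^k$. Apply Proposition~\ref{prop:main} to $\NN$ and the family $X_{y,z}=(Y_z)_y$. Since $X^{\NN^*}$ is a union of sets $Y_z^{\NN}$ with $z\in Z^{\NN}$, each $R_c$ is contained in $X^{\NN^*}_a$ or disjoint from it. So $X^{\NN^*}_a\cap\R^m$ belongs to $\mathcal C$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\RR$ be an expansion of the real field by closed sets. Exactly one of the following holds.
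\begin{enumerate}[(i)]
\item $\RR$ defines $\Z$, and every subset of every $\R^n$ is externally definable.
\item $\RR$ has a noiseless expansion that defines all its own externally definable sets. This expansion defines every pointwise limit of a sequence from one of its definable families of functions $\R^n\to\R$, and every Hausdorff limit of a sequence from one of its definable families of non-empty compact sets.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\RR$ defines $\Z$, then (i) holds by Example~\ref{ex:Z}, and (ii) fails because $\mathbb{Q}$ is definable. Otherwise, by Fact~\ref{fact:HW} and Theorem~\ref{thm:C}, the expansion $\RR^{\#}$ is noiseless and defines its externally definable sets.

Suppose that $f_{t_i}\to f$ pointwise, and let $a$ be the class of $(t_i)$ in a non-principal ultrapower of $\RR^{\#}$. Then $f(x)=\sup\{r\in\R : r<f_a(x)\}$, so $f$ is definable from an externally definable set. A Hausdorff limit of compact sets is the zero set of the pointwise limit of their distance functions.
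\end{proof}

The argument in Section~\ref{sec:closed} builds leaves by using the completeness of $\R$, and only first-order consequences of their existence are transferred to other models. We do not know whether the real numbers can be avoided.

\begin{question}
Does Theorem~\ref{thm:A} hold for every definably complete expansion of an ordered field by closed sets?
\end{question}

\end{document}
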